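\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Zb}{\overline{\Z}}
\newcommand{\Qcm}{\Q^{\mathrm{cm}}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\tors}{\mathrm{tors}}

\begin{document}

\title[Abelian division fields in every dimension]{Complex multiplication and abelian division fields in every dimension}
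\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety with complex multiplication, defined over a number field $F$ of degree $d$, whose division fields are not all abelian over $F$. We show that $F(A[N])/F$ can be abelian only if $N$ is below an explicit bound that depends on $d$ and not on the dimension of $A$. For $F=\Q$, the levels that occur in some dimension are exactly $N\leq 7$, and $\Q(A[N])=\Q(\zeta_N)$ occurs exactly for $N\leq 3$. In dimension one we classify the abelian division fields over every number field, extending the classification of Hamakiotes and Lozano-Robledo over $\Q(j(E))$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a non-zero abelian variety over a number field $F\subseteq\Qb\subseteq\CC$, let $N\geq 2$, and put $G_{A,N}=\Gal(F(A[N])/F)$. The division field $F(A[N])$ always contains a primitive $N$-th root of unity $\zeta_N$. We ask for which $N$ this field can be abelian over $F$, and for which $N$ it can be as small as $F(\zeta_N)$.

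For elliptic curves over $\Q$, Gonz\'alez-Jim\'enez and Lozano-Robledo \cite{GJLR} showed that the abelian levels are $2,3,4,5,6,8$. Hamakiotes and Lozano-Robledo \cite{HLR} treated elliptic curves with complex multiplication (CM) over the field $\Q(j(E))$. There the abelian levels are $2,3,4$ and the cyclotomic levels are $2,3$, and they list the curves that occur. Hamakiotes \cite{Ham} went on to compute the maximal abelian subfield of $\Q(E[p^n])$ for CM curves over $\Q$. For elliptic curves over a fixed number field, Allen and Genao \cite{AG} bounded the cyclotomic prime levels. Under GRH they also bounded the abelian prime levels, for fields without rationally defined CM, and Kim \cite{Kim} removed the use of GRH.

In higher dimension, the finiteness theorems of Ribet \cite{Rib81} and Zarhin \cite{Za} bound the cyclotomic and the abelian levels of a single variety. For CM varieties, Ribet \cite{Rib80}, Silverberg \cite{Si88} and Lombardo \cite{Lom} estimate the degrees of torsion fields, with constants that depend at least on the dimension. Our aim is to remove from \cite{HLR} the restrictions on the base field and on the dimension, and to obtain bounds in which the dimension does not appear.

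We say that $A$ \emph{has CM} if $\End(A_{\Qb})\otimes\Q$ contains a commutative semisimple algebra of dimension $2\dim A$. The center of $\End(A_{\Qb})\otimes\Q$ is then a product of CM fields, which we call \emph{the CM fields of $A$}. If the complex multiplications are defined over $F$, then $F(A_\tors)/F$ is abelian, so this case has to be set aside. We write $\varphi$ for Euler's function and $\omega(N)$ for the number of primes dividing $N$.

\begin{theorem}\label{thm-general}
Let $F$ be a number field of degree $d$, and let $A/F$ be an abelian variety with CM, of any dimension, such that $F(A_\tors)/F$ is not abelian. Suppose that $G_{A,N}$ is abelian.
\begin{enumerate}
\item Every prime power dividing $N$ is at most $72\cdot 4^d\,(d!)^4$. In particular, $N$ is bounded in terms of $d$ alone.
\item If the CM fields of $A$ are abelian over $\Q$, or if they are at most tamely ramified at the primes dividing $N$, then
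\[
\varphi(N)\leq 12^{\omega(N)}\,d .
\]
In particular, $N\ll_\varepsilon d^{1+\varepsilon}$.
\end{enumerate}
\end{theorem}

The hypothesis of (2) holds, for instance, when every prime factor of $N$ exceeds $\max(2,\dim A)$. The exponent $1$ is best possible (Section \ref{sec-examples}). We have not been able to decide whether (2) holds without any hypothesis on the CM fields, and we do not expect the bound in (1) to be sharp. Over $\Q$ we obtain the exact answer.

\begin{theorem}\label{thm-Q}
There is an abelian variety $A/\Q$ with CM such that $G_{A,N}$ is abelian if and only if $N\leq 7$. If $N=5$, every such $A$ is isogenous over $\Qb$ to a product of elliptic curves with $j=0$ or $1728$. If $N=7$, it is isogenous over $\Qb$ to a power of the curve with $j=0$.
\end{theorem}

In dimension one we obtain the exact answer over every number field.

\begin{theorem}\label{thm-curves}
Let $E/F$ be an elliptic curve with CM by an order $\OO$ of discriminant $\Delta$ in a field $K\not\subseteq F$. Put $N'=N/2$ if $N$ and $\Delta$ are both even, and $N'=N$ otherwise. Let $\OO'=\Z+N'\OO$ and $j'=j(\CC/\OO')$. Then $G_{E,N}$ is abelian if and only if $j'\in FK$ and the following hold.
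\begin{enumerate}
\item If $E$ is $y^2=x^3+ax$ and $N'>1$, then $a$ (for $N'$ even) or $a(j'-1728)$ (for $N'$ odd) is a square in $FK$.
\item If $E$ is $y^2=x^3+b$, then $4b$ (for $3\mid N$) or $4b/(j')^{N}$ (for $3\nmid N$) is a cube in $FK$.
\end{enumerate}
For given $\OO$ and $N$, there is such a pair $(F,E)$ with $[F:\Q]=d$ and $G_{E,N}$ abelian if and only if the class number $h(\OO')$ divides $d$. In particular, if $G_{E,N}$ is abelian, then
\[
\varphi(N)\leq \tfrac12\,|\OO^\times|\cdot[F:\Q(j(E))],
\]
and for every $N$ there is a curve for which equality holds.
\end{theorem}

For $F=\Q(j(E))$ this gives the list of \cite{HLR} (Remark \ref{rem-HLR}). Theorem \ref{thm-curves} is the most elementary of our results. It rests on the link between scalar Galois action and ring class fields, which is familiar from the work of Newton \cite{New}, Bourdon and Clark \cite{BC}, and Clark and Saia \cite{CS}.

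The last theorem concerns cyclotomic division fields. Here the complex multiplications may be defined over $F$.

\begin{theorem}\label{thm-cyc}
Let $A/F$ be an abelian variety with CM, and let $d=[F:\Q]$. If $F(A[N])\subseteq F\Q^{\mathrm{ab}}$, then statements \textup{(1)} and \textup{(2)} of Theorem \ref{thm-general} hold. Moreover, there is an abelian variety $A/\Q$ with CM and $\Q(A[N])=\Q(\zeta_N)$ if and only if $N\leq 3$.
\end{theorem}

\subsection{Structure of the paper}
Section \ref{sec-examples} contains the examples needed for sharpness. In Section \ref{sec-background} we show that an abelian $N$-division field forces a quotient of reflex norms to be congruent to a root of unity modulo $N$. Congruences of this kind also underlie \cite{Si88}, but here neither the number of roots of unity nor the wild ramification of the reflex field is bounded. Section \ref{sec-local} studies the congruence modulo a prime power. Wild ramification is handled there by a divisibility property of traces that comes from local class field theory. Theorems \ref{thm-general} and \ref{thm-Q} are proved in Section \ref{sec-proof}, Theorem \ref{thm-curves} in Section \ref{sec-curves}, and Theorem \ref{thm-cyc} in Section \ref{sec-cyc}.

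\section{Examples}\label{sec-examples}

\subsection{$N=2,3,4$}
These levels occur over $\Q$ in dimension one \cite{HLR}. The curve $y^2=x^3-x$ has $2$-division field $\Q$ and $4$-division field $\Q(\zeta_8)$. The curve $y^2=x^3+16$ has $3$-division field $\Q(\zeta_3)$.

\subsection{$N=5,6,7$}
These levels occur over $\Q$ in dimension two. Let $(K,p)$ be one of $(\Q(i),5)$, $(\Q(\sqrt{-2}),3)$, $(\Q(\sqrt{-3}),7)$. Then $p=\mathfrak p\overline{\mathfrak p}$ splits in $K$, and $\OO_K^\times\to(\OO_K/\mathfrak p)^\times$ is an isomorphism. Take $E_0/\Q$ with CM by $\OO_K$. Over $K$, Galois acts on $E_0[\mathfrak p]$ by a character with values in $(\OO_K/\mathfrak p)^\times\cong\operatorname{Aut}(E_{0,K})$. Let $E/K$ be the twist of $E_0$ by the inverse character. Then $E[\mathfrak p]\subseteq E(K)$. Since $E[p]=E[\mathfrak p]\oplus E[\overline{\mathfrak p}]$, the Weil pairing gives $K(E[p])=K(\zeta_p)$.

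Let $A$ be the Weil restriction of $E$ to $\Q$. Then $\Q(A[N])$ is the Galois closure of $K(E[N])$ over $\Q$.
\begin{itemize}
\item For $K=\Q(i)$ we get $\Q(A[5])=\Q(\zeta_{20})$.
\item For $K=\Q(\sqrt{-2})$ take $E_0\colon y^2=x^3+4x^2+2x$. The twist is quadratic, so $K(E[2])=K(E_0[2])=K(\sqrt2)$. Hence $\Q(A[6])=\Q(\zeta_{24})$.
\item For $K=\Q(\sqrt{-3})$ we get $\Q(A[7])=\Q(\zeta_{21})$.
\end{itemize}

\subsection{Large $N$}
Let $N\equiv1\bmod 4$ be prime. The order $\Z[Ni]$ has class number $(N-1)/2$. By Theorem \ref{thm-curves}, some curve with $j=1728$ has abelian $N$-division field over a field of degree $d=(N-1)/2$ that does not contain $i$, while its division fields are not all abelian. So the exponent in Theorem \ref{thm-general}(2) cannot be lowered below $1$.

\section{Background and preliminary results}\label{sec-background}

Write $G_L=\Gal(\Qb/L)$. Let $\mu$ be the group of all roots of unity, $c$ complex conjugation, and $\Qcm$ the compositum of all CM fields. The image of $c$ in $\Gal(\Qcm/\Q)$ is central.

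A \emph{type} is a locally constant function $n\colon G_\Q\to\Z$ that factors through $\Gal(\Qcm/\Q)$ and for which $n(x)+n(xc)$ is a constant, called the \emph{weight}. We put $|n|=\max_x|n(x)|$. The \emph{translates} of $n$ are the types $(gnh)(x)=n(g^{-1}xh^{-1})$, for $g,h\in G_\Q$. We say that $n$ is \emph{defined over} a number field $L$ if $nh=n$ for all $h\in G_L$. The smallest Galois extension of $\Q$ over which $n$ is defined is its \emph{splitting field}; it lies in $\Qcm$.

Let $n$ be defined over $L$, of weight $\kappa$. For $\alpha\in L^\times$ put
\[
\alpha^n=\prod_{x\in G_\Q/G_L}x(\alpha)^{n(x)} .
\]
All conjugates of $\alpha^n$ have absolute value $|N_{L/\Q}\alpha|^{\kappa/2}$. Thus $\alpha^n\in\mu$ when $\alpha$ is a unit. So for a fractional ideal $\fa$ with $\fa^h=(\alpha)$, the element $\fa^n=(\alpha^n)^{1/h}$ is well defined in $\Qb^\times/\mu$. If $\fa$ is prime to $N$, then $\fa^n$ has a class in
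\[
U_N=(\Zb/N\Zb)^\times/(\text{image of }\mu),
\]
which depends only on the ray class of $\fa$ modulo $N$. Class field theory gives a homomorphism with open kernel
\[
\theta_n\colon G_L\to U_N,\qquad \theta_n(\operatorname{Frob}_\fq)=\fq^n\quad(\fq\nmid N).
\]
Enlarging $L$ replaces $\theta_n$ by its restriction. Evaluating on Frobenius elements, we find
\begin{equation}\label{eq-theta}
\theta_{n+n'}=\theta_n\theta_{n'},\qquad \theta_{gn}=g\circ\theta_n,\qquad \theta_{ng}(\sigma)=\theta_n(g\sigma g^{-1}).
\end{equation}

\begin{lemma}\label{lem-squares}
If $n$ has weight $0$ and splitting field $L$, then $\theta_n(\sigma)^2\in\theta_n(G_{\Qcm})$ for every $\sigma\in G_L$.
\end{lemma}

\begin{proof}
The element $\sigma c\sigma^{-1}c^{-1}$ lies in $G_{\Qcm}$. Since $nc=-n$, its image is $\theta_n(\sigma)^2$ by \eqref{eq-theta}.
\end{proof}

Now let $A/F$ have CM. Write $R=\End(A_{\Qb})\otimes\Q=\prod_i \mathrm M_{r_i}(Z_i)$, with center $Z=\prod_i Z_i$. For a ring homomorphism $\tau\colon Z\to\Qb$, let $\Phi_\tau(x)=1$ if $x^{-1}\tau$ occurs in $\operatorname{Lie}(A_{\Qb})$, and $\Phi_\tau(x)=0$ otherwise. These functions are types of weight $1$, which we call the \emph{types of $A$}. They are defined over the Galois closure of the compositum of the $Z_i$. We need the following known facts.

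\begin{theorem}\label{thm-CM}
Let $A/F$ be an abelian variety with CM.
\begin{enumerate}
\item \textup{(\cite{Si92})} If $N\geq3$, all endomorphisms of $A_{\Qb}$ are defined over $F(A[N])$.
\item We have $g\Phi_\tau=\Phi_\tau$ if and only if $g$ fixes $\tau(Z)$ pointwise. An element $\gamma\in G_F$ acts trivially on $Z$ if and only if $\Phi_\tau\gamma=\Phi_\tau$ for all $\tau$.
\item \textup{(Shimura--Taniyama; \cite[\S13]{Sh}, \cite[\S7]{ST})} Suppose all endomorphisms are defined over $L\supseteq F$. For almost all primes $\fq$ of $L$, the element $\operatorname{Frob}_\fq$ acts on the Tate modules $T_\ell A$, for $\fq\nmid\ell$, through an element $\pi_\fq\in Z$, and $\tau(\pi_\fq)=\fq^{\Phi_\tau}$ in $\Qb^\times/\mu$.
\end{enumerate}
\end{theorem}

For (2), recall that the CM types of the non-isogenous simple factors of $A_{\Qb}$ are primitive and pairwise non-isomorphic \cite[\S\S6, 8]{Sh}. This says that $\tau\mapsto\Phi_\tau$ is injective. We have $g\Phi_\tau=\Phi_{g\tau}$. Since $\operatorname{Lie}(A)$ is defined over $F$, right translation by $\gamma\in G_F$ permutes the $\Phi_\tau$ according to the action of $\gamma$ on $Z$.

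\begin{lemma}\label{lem-trivial}
If $N\geq3$, every type $\Phi$ of $A$ is defined over $F(A[N])$, and $\theta_\Phi$ is trivial on $G_{F(A[N])}$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm-CM} with $L=F(A[N])$. The element $(\pi_\fq-1)/N$ preserves $T_\ell A$ for every $\ell\mid N$, so $\tau(\pi_\fq)\equiv1\bmod N$. Now use Chebotarev's theorem.
\end{proof}

\begin{prop}\label{prop-reduction}
Let $A/F$ have CM, let $N\geq3$, and suppose that $G_{A,N}$ is abelian.
\begin{enumerate}
\item Let $\Phi$ be a type of $A$, and let $L_1$ be the smallest extension of $F$ over which it is defined. Then $L_1/F$ is abelian and $L_1\subseteq F\Qcm$. For $\gamma\in G_F$, the type $n=\Phi\gamma-\Phi$ is defined over $L_1$, and $\theta_n$ is trivial on $G_{L_1}$.
\item If $F(A_\tors)/F$ is not abelian, one of these types $n$ is non-zero.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $L_1\subseteq F(A[N])\cap F\Qcm$. So $L_1/F$ is abelian and $\Phi\gamma$ is defined over $L_1$. For $\sigma\in G_{L_1}$ we have $\theta_n(\sigma)=\theta_\Phi(\gamma\sigma\gamma^{-1}\sigma^{-1})$. This is $1$ by Lemma \ref{lem-trivial}, since commutators fix $A[N]$.

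(2) Suppose that all these types vanish. Then $G_F$ acts trivially on $Z$. By Skolem--Noether, each $\gamma\in G_F$ acts on $R$ as conjugation by some $a_\gamma\in R^\times$. The commutant of $R$ on $T_\ell A\otimes\Q_\ell$ is $Z\otimes\Q_\ell$, so $\gamma$ acts on this space as $a_\gamma$ times a central element. Hence a commutator $[\gamma,\gamma']$ acts on every $T_\ell A$ as $a=[a_\gamma,a_{\gamma'}]$.

This commutator fixes $A[N]$, so it acts trivially on $R$, and therefore $a\in Z$. As $a$ has determinant $1$ in each $\mathrm M_{r_i}(Z_i)$, it has finite order. An automorphism of finite order that is trivial on $A[N]$, with $N\geq3$, is the identity. So all commutators fix $A_\tors$, and $F(A_\tors)/F$ is abelian.
\end{proof}

\section{Congruences in the prime power case}\label{sec-local}

In this section $n$ is a non-zero type of weight $0$ with $|n|\leq B$, where $B\geq 1$. Let $L$ be its splitting field and $G=\Gal(L/\Q)$. We identify each translate $m$ of $n$ with $\sum_g m(g)g\in\Z[G]$.

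We say that $n$ is \emph{trivial modulo $N$} if $\alpha^n$ is congruent to a root of unity modulo $N\Zb$ for every $\alpha\in\OO_L$ prime to $N$. This holds if $\theta_n$ is trivial on $G_L$. The property passes to translates of $n$ and to divisors of $N$.

Fix a prime $p$ and a prime $w$ of $L$ above it. Let $M=L_w$, with Galois group $\cD\subseteq G$ and ramification index $e$ over $\Q_p$. Let $W$ be the ring of integers of the maximal unramified subfield of $M$, and normalize the valuation by $v(p)=1$. Put
\[
\Lambda=\log\OO_M^\times,\qquad \fn=\{x\in M: v(x)>1/(p-1)\}\subseteq\Lambda .
\]
Both are $\Z_p$-lattices in $M$. A translate $m$ of $n$ gives a $\Q_p$-linear operator $m_w=\sum_{g\in\cD}m(g)g$ on $M$. For an integer $b$ we consider the condition
\begin{equation}\tag{$C_b$}
m_w(\Lambda)\subseteq p^b\OO_M\quad\text{for every translate $m$ of $n$.}
\end{equation}
We write $\Tr$ for the trace of a $\Q_p$-linear operator. For $y\in M$ and $g\in\cD$, the operator $x\mapsto y\,g(x)$ has trace $0$ unless $g=1$. Thus
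\begin{equation}\label{eq-trace}
\Tr(y\,g\,m_w)=\Tr_{M/\Q_p}(y)\,m(g^{-1})\qquad\text{for all } m\in\Z[G].
\end{equation}

\begin{lemma}\label{lem-basic}\leavevmode
\begin{enumerate}
\item If $\nu\geq1$ and $\nu n$ is trivial modulo $p^a$, then $(C_b)$ holds with $b=a-v(\nu)$.
\item If $H\subseteq G$ is a non-trivial subgroup, some translate $m$ of $n$ is non-constant on $H$ and has $m(1)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $u\in\OO_M^\times$, choose $\alpha\in\OO_L$ that is congruent modulo $p^a$ to $u$ at $w$, and to $1$ at the other primes above $p$. Then
\begin{equation}\label{eq-localize}
\alpha^{m}\equiv\prod_{g\in\cD}g(u)^{m(g)}\bmod p^a\OO_M .
\end{equation}
The $\nu$-th power of the right side is therefore congruent to a root of unity. Taking logarithms gives $\nu\, m_w(\log u)\in p^a\OO_M$.

(2) If all translates were constant on $H$, then $n$ would be invariant under the normal closure of $H$, against the minimality of $L$. A further right translation by an element of $H$ makes $m(1)\neq0$.
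\end{proof}

We begin with unramified primes. The argument is a comparison of exponents of fundamental characters, in the style of Serre \cite{Se}.

\begin{lemma}\label{lem-unram}
Suppose that $p$ is unramified in $L$, that $p>B+1$, and that $p^rn$ is trivial modulo $p$ for some $r\geq0$. Let $\alpha\in\OO_L$ generate $(\OO_L/w)^\times$ and be congruent to $1$ modulo the other primes above $p$. Let $\zeta$ be the root of unity, of order $s$ prime to $p$, that is congruent to $\alpha^n$ modulo every prime of $\Zb$ above $p$.
\begin{enumerate}
\item We have $s>1$, and every fraction $j/s$ with $\gcd(j,s)=1$ is within $B/(p-1)$ of an integer. In particular, $p\leq 6B+1$.
\item If $p>2B+1$, then $L\subseteq\Q(\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi\in\cD$ be the Frobenius element and $f$ its order. For $g\in G_\Q$ put $x_g=\sum_{i=0}^{f-1}(gn)(\phi^i)p^i$. Modulo a fixed prime of $\Zb$ above $w$ we have $g(\zeta)\equiv\alpha^{gn}\equiv\alpha^{x_g}$. Moreover
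\[
\frac{|x_g|}{p^f-1}\leq\frac{B}{p-1}<1,\qquad x_g\equiv n(g^{-1})\bmod p .
\]
As $g$ varies, $x_g/(p^f-1)$ runs through all elements of order $s$ in $\Q/\Z$. If $s=1$, then every $x_g$ vanishes and $n=0$, which is excluded.

For $s>1$ take $j=1$ if $s=2$, $j=(s-1)/2$ if $s$ is odd, $j=s/2-1$ if $4\mid s$, and $j=s/2-2$ otherwise. Then $\gcd(j,s)=1$ and
\begin{equation}\label{eq-fractions}
\frac js=\frac16\ \ (s=6),\qquad \frac js=\frac14\ \ (s=4),\qquad \frac14<\frac js\leq\frac12\ \ (s\neq4,6).
\end{equation}
This proves (1). If $p>2B+1$, then $|x_g|<(p^f-1)/2$. So $g(\zeta)$ determines $x_g$, and hence $n(g^{-1})$. This proves (2).
\end{proof}

Next we treat tame ramification.

\begin{lemma}\label{lem-tame}
Suppose that $(C_b)$ holds with $b\geq1$.
\begin{enumerate}
\item For every translate $m$, the integer $2pe\,m(1)$ is divisible by $p^b$.
\item If $p\nmid e$ and $p>2B+2$, then $e=1$.
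\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $y\in W$ with $\Tr_{W/\Z_p}(y)=1$. Since $2p\OO_M\subseteq\fn$, the operator $2p^{1-b}y\,m_w$ preserves $\Lambda$. So its trace is integral, and we apply \eqref{eq-trace}.

(2) Let $I\subseteq\cD$ be the inertia group. Choose a uniformizer $\pi$ with $\pi^e\in W$. Then $\chi(\sigma)=\sigma(\pi)/\pi$ identifies $I$ with the $e$-th roots of unity in $W$. For $0\leq i<e$, the operator $\beta_i=\sum_{\sigma\in I}\chi(\sigma)^{-i}\sigma$ maps $\OO_M$ into $W\pi^i$. If $i>e/(p-1)$, it follows that $p^{-1}y\beta_im_w$ preserves $\Lambda$ for every $y\in W$. By \eqref{eq-trace},
\[
\sum_{\sigma\in I}\chi(\sigma)^{-i}m(\sigma^{-1})\equiv0\bmod pW\qquad\text{for }\ e/(p-1)<i<e .
\]
Thus $m(\sigma^{-1})$ modulo $p$ is a polynomial in $\chi(\sigma)$ of degree at most $e/(p-1)$. If it were non-constant, it would take at least $p-1$ values on $I$. But $m$ takes at most $2B+1<p-1$ values, and these are distinct modulo $p$. So every translate is constant on $I$, and $I$ is trivial by Lemma \ref{lem-basic}(2).
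\end{proof}

When $\cD$ is abelian, wild ramification can be treated by an explicit computation.

\begin{lemma}\label{lem-abelian}
Suppose that $|n|=1$, that $\cD$ is abelian, that $p\mid e$, and that $(C_b)$ holds with $b\geq1$. Then $p^b\leq4$. If $n$ takes only the values $\pm1$, then also $p^b\neq3$.
\end{lemma}

\begin{proof}
By the local Kronecker--Weber theorem, $M\subseteq M'=M_0(\xi)$, where $M_0/\Q_p$ is finite unramified and $\xi$ has order $p^s$. Take $s$ minimal; then $s\geq2$. Put $\xi_1=\xi^{p^{s-1}}$, and define $\sigma\in I=\Gal(M'/M_0)$ by $\sigma(\xi)=\xi_1\xi$. By minimality, $\sigma$ acts non-trivially on $M$.

Let $m$ be a translate of $n$. Pull $m|_\cD$ back to $\Gal(M'/\Q_p)=\langle\phi\rangle\times I$, where $\phi$ is the Frobenius fixing $\xi$, and write the result as $\sum_i\phi^im_i$ with $m_i\in\Z[I]$. This operator is $m_w\circ\Tr_{M'/M}$, so it maps $\log\OO_{M'}^\times$ into $p^b\OO_{M'}$.

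The element $x=(\xi_1-1)(\xi-1)$ has $v(x)>1/(p-1)$. Applying the operator to $yx$, for $y\in\OO_{M_0}$, gives $\sum_i\phi^i(y)m_i(x)\equiv0\bmod p^b$. For a $\Z_p$-basis $(y_j)$ of $\OO_{M_0}$, the matrix $(\phi^i(y_j))$ is invertible over $\OO_{M_0}$. Hence $m_i(x)\in p^b\Z_p[\xi]$ for each $i$.

Now $\Z_p[\xi]=\Z_p[I]\xi\oplus\Z_p[\xi^p]$ as $I$-modules, and the first component of $x$ is $(\sigma-1)\xi$. The kernel of $\Z_p[I]\to\Z_p[I]\xi$ consists of the $\sigma$-invariant elements. Therefore $(\sigma-1)^2m_i\equiv0\bmod p^b$.

The coefficients of $(\sigma-1)^2m_i$ have absolute value at most $4$. If $p^b>4$, they vanish, and so $\sigma m_i=m_i$. If $p^b=3$, then $(\sigma-1)^2\equiv1+\sigma+\sigma^2\bmod 3$, and a sum of three signs is divisible by $3$ only if the signs agree. So again $\sigma m_i=m_i$ when $n$ takes only the values $\pm1$. In both cases this contradicts Lemma \ref{lem-basic}(2).
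\end{proof}

\begin{prop}\label{prop-easy}
Suppose that $|n|=1$, and that $\cD$ is abelian or $p\nmid e$. Let $\nu\geq 1$ be such that $\nu n$ is trivial modulo $p^a$, and put $b=a-v(\nu)$. Then either $p^b\leq4$, or $b=1$, $p\geq5$ and $e=1$. In both cases $\nu\geq\varphi(p^a)/6$.
\end{prop}

\begin{proof}
If $p^b\leq4$, then $\nu\geq p^a/4$. Let $p^b>4$. Lemmas \ref{lem-basic} and \ref{lem-abelian} give $p\nmid e$. Lemma \ref{lem-tame}(1) then gives $p^b\mid2p$, so $b=1$ and $p\geq5$. Lemma \ref{lem-tame}(2) gives $e=1$. Write $\nu=p^{a-1}\nu'$. Either $p\leq\nu'+1$, or Lemma \ref{lem-unram} applies to $\nu'n$. In both cases $p\leq6\nu'+1$.
\end{proof}

For general $\cD$ we need a different tool. Lemma \ref{lem-tame}(1) loses the factor $e$, which may be arbitrarily large. The next lemma recovers most of this factor.

\begin{lemma}\label{lem-trace}
Let $\Gamma\subseteq\cD$ be an abelian subgroup and $\sigma\in\Gamma$. Let $\psi$ be a $\Q_p$-linear operator on $M$ that commutes with $\Gamma$ and satisfies $\psi(\Lambda)\subseteq\fn$. Then
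\[
\Tr\bigl((\sigma-1)^2\psi\bigr)\in|\Gamma|\,\Z_p .
\]
\end{lemma}

\begin{proof}
Tate's splitting module for the fundamental class of $M/M^\Gamma$ is a cohomologically trivial extension of the augmentation ideal of $\Z[\Gamma]$ by $M^\times$; see \cite[\S\S3.1, 7.1]{NSW}. This extension splits as a sequence of abelian groups. So its $p$-adic completion is an exact sequence of finitely generated $\Z_p[\Gamma]$-modules
\[
0\to X\to V\xrightarrow{\ \rho\ }J\to0,
\]
where $X$ is the completion of $M^\times$ and $J\subseteq\Z_p[\Gamma]$ is the augmentation ideal. The completion map has uniquely $p$-divisible kernel and cokernel, so $V$ is still cohomologically trivial.

Hence $V$ has a resolution $0\to P_1\to P_0\to V\to0$ by finitely generated projective $\Z_p[\Gamma]$-modules. The $\Z_p$-trace of an endomorphism of a free $\Z_p[\Gamma]$-module is divisible by $|\Gamma|$, and the same follows for projective modules. So every $\Gamma$-endomorphism of $V$ has trace in $|\Gamma|\Z_p$ on $V\otimes\Q_p$.

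Choose $z_0\in V$ with $\rho(z_0)=\sigma-1$, and put $\eta(z)=(\sigma-1)z-\rho(z)z_0$. Since $\Gamma$ is abelian, $\eta$ is a $\Gamma$-homomorphism $V\to X$. It equals $\sigma-1$ on $X$. Let $X_1\subseteq X$ be the group of principal units, and consider the composite
\[
V\xrightarrow{\ \eta\ }X\xrightarrow{\sigma-1}X_1\xrightarrow{\log}\Lambda\xrightarrow{\ \psi\ }\fn\xrightarrow{\exp}X_1\subseteq V .
\]
It is a $\Gamma$-endomorphism of $V$ with image in $X_1$. On $X_1\otimes\Q_p\cong M$ it acts as $(\sigma-1)^2\psi$. So its trace is $\Tr((\sigma-1)^2\psi)$.
\end{proof}

\begin{prop}\label{prop-wild}
Suppose that $G$ has an abelian subgroup $G_0$ of index at most $D$ which commutes with every translate $m$ of $n$ such that $m(1)\neq0$. If $n$ is trivial modulo $p^a$, with $a\geq1$, then $p^a\leq72B^2D^2$.
\end{prop}

\begin{proof}
Put $\Gamma=\cD\cap G_0$ and $k=M^\Gamma$, so that $[k:\Q_p]\leq D$. Condition $(C_a)$ holds. We prove that $p^a\leq8pBD$ and that $p\leq9BD$.

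\smallskip
\emph{Step 1: $p^a\leq8pBD$.} If $\Gamma$ is trivial, this follows from Lemma \ref{lem-tame}(1). Otherwise Lemma \ref{lem-basic}(2) gives a translate $m$ that commutes with $\Gamma$ and is non-constant on $\Gamma$. For some $\sigma\in\Gamma$, the function $m'=(\sigma-1)^2m$ does not vanish identically on $\Gamma$. After right translation by an element of $\Gamma$ we may assume that $m'(1)\neq0$; the new $m$ still commutes with $\Gamma$.

Apply Lemma \ref{lem-trace} to $\psi=2p^{1-a}m_w$. By \eqref{eq-trace}, the integer $2p\,[k:\Q_p]\,m'(1)$ is divisible by $p^a$. Since $0<|m'(1)|\leq4B$, the claim follows.

\smallskip
\emph{Step 2: if $p>9BD$, then $p\nmid e$.} Suppose that $p\mid e$. As $p>D$, the extension $M/k$ is wildly ramified. Let $\varpi$ be a uniformizer of $k$, let $q$ be the size of its residue field, and let $e_k\leq D$ be its ramification index over $\Q_p$.

Let $\mathcal F$ be the Lubin--Tate group with $[\varpi](T)=\varpi T+T^q$. It satisfies $[t](T)=tT$ for $t\in\mu_{q-1}$. By \cite{LT}, we have $M\subseteq M'=k'(\pi)$, where $k'/k$ is finite unramified and $\pi$ is a primitive $\varpi^h$-torsion point of $\mathcal F$. Take $h$ minimal; then $h\geq2$. Put $\lambda=[\varpi^{h-1}](\pi)$, so that $v(\lambda)=1/(e_k(q-1))$. The $k'$-automorphisms
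\[
\sigma_t\colon\pi\mapsto\mathcal F(\pi,t\lambda),\qquad t\in\mu_{q-1}\cup\{0\},
\]
form the group $\Gal(M'/k'([\varpi]\pi))$. By minimality of $h$, its image $H$ in $\Gamma$ is non-trivial.

We have $\OO_{M'}=\OO_{k'}[\pi]$. So for $x\in\OO_{M'}$ there are $c_j\in\OO_{M'}$, independent of $t$, with $\sigma_t(x)=x+\sum_{j\geq1}c_j(t\lambda)^j$. Hence, for $1\leq i\leq q-1$, the operator
\[
\beta_i=\sum_{t\in\mu_{q-1}}t^{-i}(\sigma_t-1)
\]
maps $\OO_{M'}$ into $\lambda^i\OO_{M'}$. Its coefficients lie in $k$, so it preserves $M$ and commutes with $\Gamma$. Put $i_0=e_k(q-1)/(p-1)$. For $i>i_0$ we get $\beta_i(\OO_M)\subseteq\fn$.

Let $m$ be a translate with $m(1)\neq0$, let $\sigma\in H$, and put $m'=(\sigma-1)^2m$. Let $i>i_0$, and let $y$ lie in the unramified ring $W_k=\Z_p[\mu_{q-1}]$. Lemma \ref{lem-trace} applies to $\psi=p^{-1}y\beta_im_w$. By \eqref{eq-trace} it says that
\[
\frac{|\Gamma|\,e_k}{p}\,\Tr_{W_k/\Z_p}\Bigl(y\sum_{t\in\mu_{q-1}}t^{-i}\bigl(m'(\sigma_t^{-1})-m'(1)\bigr)\Bigr)\in|\Gamma|\,\Z_p .
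\]
Since $p\nmid e_k$ and $y$ is arbitrary, the sum over $t$ vanishes modulo $p$.

Write the function $t\mapsto m'(\sigma_t^{-1})\bmod p$ on $\mathbb F_q$ as a polynomial of degree less than $q$. Modulo $p$, the sum over $t$ is minus the coefficient of $t^i$. So this polynomial has degree at most $i_0$. If it were non-constant, it would take at least $q/i_0>(p-1)/D\geq8B+1$ values. But $|m'|\leq4B$, so $m'$ takes at most $8B+1$ values, and these are distinct modulo $p$. Thus $m'$ is constant on $H$.

The sum of $m'$ over $H$ is zero, so $(\sigma-1)^2m$ vanishes on $H$. As $\sigma$ acts semisimply on $\Q[H]$, the function $(\sigma-1)m$ also vanishes on $H$. This holds for all $\sigma\in H$, so $m$ is constant on $H$. This contradicts Lemma \ref{lem-basic}(2).

\smallskip
\emph{Step 3: $p\leq 9BD$.} Otherwise Step 2 and Lemma \ref{lem-tame}(2) give $e=1$. Then Lemma \ref{lem-unram} gives $p\leq6B+1$, a contradiction.
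\end{proof}

\section{Proof that $G_{A,N}$ is non-abelian for large $N$}\label{sec-proof}

We first combine the local results into a statement about types.

\begin{prop}\label{prop-global}
Let $[F:\Q]=d$. Let $n$ be a type of weight $0$ with $|n|=1$, defined over an abelian extension of $F$. Suppose that $\theta_n\colon G_{F\Qcm}\to U_N$ is trivial.
\begin{enumerate}
\item Every prime power dividing $N$ is at most $72\cdot4^d(d!)^4$.
\item If the splitting field of $n$ is abelian over $\Q$, or at most tamely ramified at the primes dividing $N$, then $\varphi(N)\leq12^{\omega(N)}[F\Qcm:\Qcm]$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\widetilde F$ be the Galois closure of $F$ over $\Q$. Put $D=d!$ and $\Omega=\widetilde F\Qcm$. We first shorten $n$, as in Artin's proof of the independence of characters. For $\gamma\in G_{\widetilde F}$ and $x\in G_\Q$, write $\gamma_x=x^{-1}\gamma x\in G_{\widetilde F}$. Take $x_0$ with $n(x_0)\neq0$, and put $n'=\gamma n-n\gamma_{x_0}$, so that
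\[
n'(x)=n(x\gamma_x^{-1})-n(x\gamma_{x_0}^{-1}).
\]
The type $n'$ has weight $0$ and is defined over an abelian extension of $F$. By \eqref{eq-theta}, $\theta_{n'}$ is trivial on $G_\Omega$ if $\theta_n$ is. The type $n'$ vanishes on every coset $xG_F$ on which $n$ vanishes. It also vanishes on $x_0G_F$, because there $\gamma_x$ and $\gamma_{x_0}$ are conjugate in $G_F$.

If $n'\neq0$ for some choice of $\gamma$ and $x_0$, replace $n$ by $n'$. There are $d$ cosets, so this can be done at most $d-1$ times. We end with a type $n\neq0$ such that $|n|\leq2^{d-1}$, the character $\theta_n$ is trivial on $G_\Omega$, and $nx_0^{-1}$ commutes with $G_{\widetilde F}$ whenever $n(x_0)\neq0$.

Let $L$ be its splitting field, and let $G_0$ be the image of $G_{\widetilde F}$ in $G=\Gal(L/\Q)$. The maximal abelian extension of $\widetilde F$ is Galois over $\Q$, so it contains $L$. Thus $G_0$ is abelian and normal, of index at most $D$. A translate $m$ with $m(1)\neq0$ is conjugate to some $nx_0^{-1}$ with $n(x_0)\neq0$, so it commutes with $G_0$.

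The order of $\Gal(\Omega/\Qcm)$ divides $D$. By Lemma \ref{lem-squares}, $\theta_n^{2D}$ is trivial on $G_L$. So $2Dn$ is trivial modulo $N$. Now apply Proposition \ref{prop-wild} to $2Dn$, with $B=2^dD$.

(2) Let $n$ be the given type and $L$ its splitting field. For $p^a$ exactly dividing $N$, let $\Theta_p$ be the image of $(\OO_L/p^a)^\times$ in $U_{p^a}$ under $\alpha\mapsto\alpha^n$, and let $\nu_p$ be its exponent. Then $\nu_pn$ is trivial modulo $p^a$. So $\nu_p\geq\varphi(p^a)/6$ by Proposition \ref{prop-easy}.

By the Chinese remainder theorem, the image of $\theta_n(G_L)$ in $\prod_pU_{p^a}$ contains $\prod_p\Theta_p$. By Lemma \ref{lem-squares}, the image of $\theta_n(G_{\Qcm})$ contains all squares of this product. Hence
\[
[F\Qcm:\Qcm]\geq|\theta_n(G_{\Qcm})|\geq\prod_{p\mid N}\frac{\nu_p}{2}\geq\frac{\varphi(N)}{12^{\omega(N)}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
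We may assume $N\geq3$. Proposition \ref{prop-reduction} gives a non-zero type $n=\Phi\gamma-\Phi$ that satisfies the hypotheses of Proposition \ref{prop-global}. Its splitting field lies in the Galois closure of the compositum of the CM fields of $A$. So it is abelian, or at most tamely ramified at $p$, whenever those fields are. Finally, $[F\Qcm:\Qcm]\leq d$.
\end{proof}

\begin{remark}
If $F$ is totally real or a CM field, then $F\subseteq\Qcm$. In that case the proof of part (2) bounds $N$ by an absolute constant, whatever the degree of $F$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-Q}]
All $N\leq7$ occur by Section \ref{sec-examples}. Conversely, let $G_{A,N}$ be abelian with $N\geq3$, and let $\Phi$ be any type of $A$. Put $n=\Phi c-\Phi=1-2\Phi$, which takes only the values $\pm1$. By Proposition \ref{prop-reduction}(1), its splitting field $L$ is abelian, and $n$ is trivial modulo $N$. Proposition \ref{prop-easy}, with $\nu=1$, shows that each prime power dividing $N$ is $2$, $3$, $4$, or a prime $p\geq5$ that is unramified in $L$.

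Suppose that a prime $p\geq5$ divides $N$, and apply Lemma \ref{lem-unram} with $B=1$. By \eqref{eq-fractions}, either $p=5$ and $s\in\{4,6\}$, or $p=7$ and $s=6$. We may choose $\alpha\equiv1\bmod N/p$ in that lemma. Let $\zeta'$ be a root of unity with $\alpha^n\equiv\zeta'\bmod N$. Its prime-to-$p$ part is $\zeta$, and $\zeta'\equiv1\bmod N/p$. If $N/p\geq2$, this forces $\zeta'=\pm1$, contrary to $s\geq4$. Hence $N=p\in\{5,7\}$.

In this case $L\subseteq\Q(\zeta)$ by Lemma \ref{lem-unram}(2). By Theorem \ref{thm-CM}(2), the CM field belonging to $\Phi$ is $\Q(\zeta)$. So every CM field of $A$ is $\Q(\sqrt{-3})$, or possibly $\Q(i)$ when $N=5$. This gives the statements about isogenies.

In the remaining case $N\mid12$, and we must exclude $N=12$. Take $p=3$. If $\alpha\in\OO_L$ is prime to $3$ and $\alpha\equiv1\bmod4$, then
\begin{equation}\label{eq-twelve}
\alpha^m\equiv1\bmod3\quad\text{for every translate $m$ of $n$,}
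\end{equation}
because a root of unity that is $1$ modulo $4$ equals $1$. If $e=1$, this gives $s=1$ in Lemma \ref{lem-unram}, which is impossible. By Lemma \ref{lem-abelian} we have $3\nmid e$. Since $M/\Q_3$ is abelian, it follows that $e=2$.

Let $\sigma$ generate the inertia group, and let $\pi$ be a uniformizer with $\sigma(\pi)=-\pi$. Apply \eqref{eq-localize} and \eqref{eq-twelve} to $u=1+y\pi$, with $y\in W$. We get
\[
\sum_{g\in\cD/\langle\sigma\rangle}\bigl(m(g)-m(g\sigma)\bigr)\frac{g(\pi)}{\pi}\,g(y)\equiv0\bmod\pi .
\]
The automorphisms of the residue field are linearly independent. So $m(1)\equiv m(\sigma)\bmod3$, and hence $m(1)=m(\sigma)$, for every translate $m$. This contradicts Lemma \ref{lem-basic}(2).
\end{proof}

\section{Elliptic curves over an arbitrary number field}\label{sec-curves}

\begin{proof}[Proof of Theorem \ref{thm-curves}]
The adelic Tate module of $E$ is free of rank one over $\widehat\OO=\OO\otimes\widehat\Z$. The group $G_{FK}$ acts on it by a character $\rho_E\colon G_{FK}\to\widehat\OO^\times$, and the other elements of $G_F$ act semilinearly. So $G_{E,N}$ is abelian if and only if $\rho_E\equiv\overline{\rho_E}\bmod N$.

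Write $\OO=\Z[\delta]$, where $t=\delta+\overline\delta$ has the parity of $\Delta$. An element $x+y\delta$ differs from its conjugate by $y(2\delta-t)$. This lies in $N\widehat\OO$ exactly when $N'\mid y$. Thus
\begin{equation}\label{eq-criterion}
G_{E,N}\text{ is abelian}\iff\rho_E(G_{FK})\subseteq(\OO'\otimes\widehat\Z)^\times .
\end{equation}
The right side says that $G_{FK}$ acts on $E[N']$ by scalars.

Write $E(\CC)=\CC/\fb$. Let $z\in\fb$ generate the $\OO$-module $\fb/N'\fb$, and put $\fb'=\Z z+N'\fb$. This is an invertible $\OO'$-module, and $K(j(\CC/\fb'))=K(j')$ is the ring class field of $\OO'$. If $G_{E,N}$ is abelian, then the subgroup $\frac1{N'}\fb'/\fb$ of $E[N']$ is $FK$-rational. The quotient of $E$ by it is isomorphic to $\CC/\fb'$, so $j'\in FK$.

Conversely, suppose that $j'\in FK$, and let $E'/FK$ be a model of $\CC/\fb'$. The subgroup of $E'$ killed by the $\OO'$-ideal $N'\OO$ is $\fb/\fb'$. It is rational and cyclic of order $N'$. The quotient $E_1$ has $j(E_1)=j(E)$, and $\rho_{E_1}=\rho_{E'}$ takes values in $(\OO'\otimes\widehat\Z)^\times$. Over $FK$, the curve $E$ is the twist of $E_1$ by a character $\chi$ with values in $\OO^\times$, and $\rho_E=\chi\rho_{E_1}$. By \eqref{eq-criterion}, $G_{E,N}$ is abelian if and only if $\chi$ takes values in $(\OO')^\times$. This is automatic if $\Delta<-4$ or $N'=1$.

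Let $\Delta\in\{-4,-3\}$ and $N'>1$, and put $q=|\OO^\times|/2$. The condition is now $\chi^2=1$. Equivalently, $\disc(E)$ and $\disc(E_1)$ agree modulo $q$-th powers in $FK$. Below, $\sim$ denotes equality modulo $q$-th powers.
\begin{itemize}
\item If $q\mid N'$, the points of $E_1[q]$ have rational $x$-coordinates. Hence $\disc(E_1)\sim1$; see \cite[\S5.3]{Se}.
\item If $q\nmid N'$, we use the following result, due to Coates for $\ell>3$ (see \cite[Theorem 1.1]{DD}): for a rational isogeny $C\to C'$ of prime degree $\ell\neq q$, one has $\disc(C')\sim\disc(C)^\ell$. It gives $\disc(E_1)\sim\disc(E')^{N'}$.
\end{itemize}
For $q=2$ we have $\disc(E)=-64a^3\sim a$ and $\disc(E')\sim j(E')-1728$. For $q=3$ we have $\disc(E)=-432b^2\sim(4b)^{-1}$ and $\disc(E')\sim j(E')^{-1}$. As $h(\OO)=1$, we may take $\fb=\OO$ and $z=1$, so that $j(E')=j'$. This gives conditions (1) and (2).

If $j'\in FK$, then $h(\OO')=[K(j'):K]$ divides $[FK:K]=d$. Conversely, suppose that $h(\OO')\mid d$. The number $j'$ is real, so there is a real field $F\supseteq\Q(j')$ of degree $d$. Take $E'/F$ with invariant $j'$. The ideal $N'\OO$ is stable under conjugation, so the quotient $E$ of $E'$ by its kernel is defined over $F$. It has CM by $\OO$, and $G_{E,N}$ is abelian by \eqref{eq-criterion}.

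Finally, if $G_{E,N}$ is abelian, then $[F:\Q(j(E))]$ is a multiple of
\begin{equation}\label{eq-classnumber}
\frac{h(\OO')}{h(\OO)}=\frac{N'}{[\OO^\times:(\OO')^\times]}\prod_{p\mid N'}\Bigl(1-\Bigl(\frac\Delta p\Bigr)\frac1p\Bigr);
\end{equation}
see \cite[Corollary 7.28]{Cox}. This is at least $2\varphi(N)/|\OO^\times|$, where for $N'=N/2$ we use $(\frac\Delta2)=0$. Equality in the theorem holds for the curve just constructed if $F=\Q(j')$, $\Delta<-4$, and $(\frac\Delta p)=1$ for all $p\mid N$.
\end{proof}

\begin{remark}\label{rem-HLR}
For $F=\Q(j(E))$, the condition $j'\in FK$ says that \eqref{eq-classnumber} equals $1$. This happens exactly when $N=2$ and $\Delta$ is even or $\Delta\equiv1\bmod8$, or when $(\Delta,N)$ is $(-3,2)$, $(-3,3)$ or $(-4,4)$. In the last three cases the extra conditions say, respectively, that $b$ is a cube, that $4b$ is a cube, and that one of $\pm a$ is a square in $\Q$. These are the cases listed in \cite[Theorem 1.1]{HLR}.
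\end{remark}

\section{Cyclotomic division fields}\label{sec-cyc}

\begin{proof}[Proof of Theorem \ref{thm-cyc}]
Let $F(A[N])\subseteq F\Q^{\mathrm{ab}}$ with $N\geq3$, and let $\Phi$ be a type of $A$. By Lemma \ref{lem-trivial}, $\Phi$ is defined over an abelian extension of $F$. Since $\Q^{\mathrm{ab}}\subseteq\Qcm$, the same lemma shows that $\theta_\Phi$ is trivial on $G_{F\Qcm}$. By \eqref{eq-theta}, Proposition \ref{prop-global} applies to $n=c\Phi-\Phi$. This proves the first statement.

Over $\Q$, the levels $2$ and $3$ occur by Section \ref{sec-examples}. Suppose that $\Q(A[N])=\Q(\zeta_N)$ with $N\geq4$. Then $N\leq7$ by Theorem \ref{thm-Q}, and the splitting field $L$ of $\Phi$ is an imaginary subfield of $\Q(\zeta_N)$.

If $N=5$ or $7$, the proof of Theorem \ref{thm-Q} shows that $L$ is $\Q(i)$ or $\Q(\sqrt{-3})$. Neither field lies in $\Q(\zeta_N)$.

If $N=4$ or $6$, then $L=\Q(\zeta_N)$, and $\alpha^\Phi$ is $\alpha$ or $\overline\alpha$. By Lemma \ref{lem-trivial}, every $\alpha\in\OO_L$ prime to $N$ is congruent modulo $N$ to a root of unity. This root of unity is unique because $N\geq3$, so it lies in $L$. But $(\OO_L/N)^\times$ has order $8$ for $N=4$ and $18$ for $N=6$, while $L$ contains only $N$ roots of unity. This contradiction completes the proof.
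\end{proof}

\end{document}
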